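\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mon}{mon}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\Hr}{H_\infty(B_{\ell_r})}
\newcommand{\fn}[1]{\|#1\|_{\mathcal F}}

\title{A series criterion for monomial convergence\\ on the ball of $\ell_r$, $2\le r<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $2\le r<\infty$. To each point $u$ of the unit ball of $\ell_r$ we attach a numerical series. If it converges, then the monomial expansion of every bounded holomorphic function on the ball converges absolutely at $u$. The converse holds under a doubling condition, which is satisfied by all sequences with the critical rate of decay, and for arbitrary $u$ it holds up to a factor $\sqrt{\log\log n}$ in the $n$-th term. The main tool is a weighted Parseval inequality whose constant does not depend on the degree. It also determines the unconditional basis constant of the $m$-homogeneous monomials on $\ell_r^n$, $n\ge m^2$, up to a factor $\sqrt{\log m}$.
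\end{abstract}

\section{Introduction}

A bounded holomorphic function $f$ on the open unit ball $B_{\ell_r}$ is determined by its monomial expansion $\sum_\alpha c_\alpha(f)z^\alpha$, but for $r>1$ this expansion may diverge at points of the ball. Defant, Maestre and Prengel \cite{DMP} began the systematic study of the set
\[
\mon\Hr=\Big\{u\in B_{\ell_r}:\ \sum_\alpha|c_\alpha(f)u^\alpha|<\infty\ \text{ for all } f\in\Hr\Big\}.
\]
Its analogue for the polydisc goes back to Bohr's work on Dirichlet series; see \cite{BDFMS}.

Throughout, $2\le r<\infty$ and $\frac1s=\frac12+\frac1r$. Bayart, Defant and Schl\"uters \cite[Theorem~5.5]{BDS} identified the critical rate of decay as
\begin{equation}\label{critical}
u_n^*=O\big(n^{-1/s}(\log n)^{-1/r}\big),
\end{equation}
where $u^*$ is the decreasing rearrangement. They left open what happens at this rate. Later work describes $\mon\Hr$ up to multiplicative constants, and the corresponding sets for entire functions exactly. This is due to Galicer, Mansilla, Muro and Sevilla-Peris \cite{GMMS} for $r\le2$; for $r>2$ see Wang \cite{Wang} and the preprint \cite{Lor}. Wang also settles the case of homogeneous polynomials.

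We give a convergence test for membership in $\mon\Hr$ itself. With a function $g$ of one variable, which depends only on $r$ and is defined in \eqref{defg}, put
\begin{equation}\label{defGamma}
\Gamma_n(u)=\max_{t\ge1}\ e^{-t^r/r}\prod_{k=1}^n g(tu_k^*).
\end{equation}
For Hilbert space, $g(x)=\sum_jx^j/\sqrt{j!}$. We prove that a point $u\in B_{\ell_r}$ with \eqref{critical}, or more generally with $\Gamma_{2n}(u)=O(\Gamma_n(u))$, satisfies
\[
u\in\mon\Hr\quad\Longleftrightarrow\quad\sum_n\frac{\Gamma_n(u)}{n^{3/2}}<\infty .
\]
The implication from right to left needs no hypothesis. For the opposite one we lose $\sqrt{\log\log n}$ if the hypothesis is dropped, and we have not been able to close this gap.

The number $\Gamma_n(u)$ measures what Parseval's identity says about the monomials in the first $n$ variables. The task is to show that boundedness improves on this by precisely $n^{-1/2}$. The usual route passes through Khinchine-type or Bohnenblust--Hille inequalities. Their known constants grow with the degree, and the relevant degree here is about $\log n$, so they cannot give an exact test. As in \cite{BPS,BDFMS} we single out a fixed number of variables in each monomial. The new point is that for finite $r$ it suffices to take $\lceil r/2\rceil$ of them. The Hardy--Littlewood inequality then has exponent $2$, and all other variables can be removed by orthogonality, at no cost.

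Section~\ref{sec:unc} contains the resulting inequality (Theorem~\ref{parseval}) and its consequence for unconditional basis constants (Theorem~\ref{unc}). Section~\ref{sec:prod} turns it into upper bounds by products of values of $g$, and gives the matching lower bounds. Section~\ref{sec:mon} proves the criterion (Theorem~\ref{main}) and evaluates it at the critical rate (Corollaries~\ref{second} and~\ref{example}).

\section{Preliminaries}

We write $\|\cdot\|$ for the norm of $\ell_r$ and set
\[
\kappa=\frac sr=1-\frac s2\in\Big(0,\frac12\Big],\qquad q=\Big\lceil\frac r2\Big\rceil,\qquad \D=\{1,2,4,8,\dots\}.
\]
For a multi-index $\alpha$ and $S\subset\N$ let $|\alpha|_S=\sum_{i\in S}\alpha_i$, and let $z_S$ be the restriction of $z$ to $S$. The positive constants $c,C$, and those implied by $\ll$ and $\asymp$, depend only on $r$. In Section~\ref{sec:mon} they may also depend on $u$.

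We use the following case of the Hardy--Littlewood inequality, due to Praciano-Pereira \cite{PP}. If $\frac1{p_1}+\dots+\frac1{p_k}\le\frac12$, then every $k$-linear form $A$ on $\ell_{p_1}^{n_1}\times\dots\times\ell_{p_k}^{n_k}$ satisfies
\begin{equation}\label{HL}
\Big(\sum_{i_1,\dots,i_k}|A(e_{i_1},\dots,e_{i_k})|^2\Big)^{1/2}\le C_k\|A\|.
\end{equation}

It is convenient to trade the ball for a weight that factors over the coordinates. For a polynomial $F$ in finitely many variables, put
\[
\fn F=\sup_z|F(z)|\,e^{-\|z\|^r/r}.
\]

\begin{lemma}\label{transfer}
\begin{enumerate}
\item[(1)] Let $l\ge1$ be real and $\tau=l^2$. If all monomials of $P$ have degree in $[(l-1)^2,(l+1)^2]$, then $F(z)=e^{\tau/r}P(\tau^{-1/r}z)$ satisfies $\fn F\ll\|P\|_\infty$.
\item[(2)] If $\fn F\le1$ and all monomials of $F$ satisfy $|\alpha|_S\ge k>0$, then
\[
|F(z)|\le\min\big(1,\ e\|z_S\|^r/k\big)^{k/r}e^{\|z\|^r/r}.
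\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the maximum principle, $|P(w)|\le\|P\|_\infty\|w\|^m$ for one of the values $m=(l\pm1)^2$. For both of them and all $\sigma>0$,
\[
\tau+m\log(\sigma/\tau)\le\sigma+(m-\tau)^2/\tau\le\sigma+9.
\]
(2) Dilate $z_S$ by $\rho\ge1$. The Schwarz lemma gives $|F(z)|\le\rho^{-k}\exp\big((\|z\|^r+\rho^r\|z_S\|^r)/r\big)$. If $0<\|z_S\|^r\le k$, take $\rho^r=k/\|z_S\|^r$. The other cases are trivial.
\end{proof}

Next comes a block version of the Kahane--Salem--Zygmund inequality; compare \cite{Boas}. Only the degree within each block enters the estimate.

\begin{lemma}\label{KSZ}
Partition $\{1,\dots,n\}$ into blocks $B_1,B_2,\dots$, and let $d_j\ge1$. Let $a_\alpha\ge0$ vanish unless $|\alpha|_{B_j}\le d_j$ for all $j$, and suppose that $\sum_\alpha a_\alpha^2|z^\alpha|^2\le e^{2\|z\|^r/r}$ on $\C^n$. Then for some choice of signs
\[
\Big\|\sum_\alpha\pm a_\alpha z^\alpha\Big\|_{\mathcal F}\ll\Big(\sum_j|B_j|\,(j+\log d_j)\Big)^{1/2}.
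\]
\end{lemma}

\begin{proof}
Let $p$ be a polynomial of degree at most $d$ on $\C^N$, where $d\ge1$. Since $R^{-d}\sup_{\|z\|=R}|p(z)|$ is nonincreasing, $\fn p$ is attained at a point $z_0$ with $\|z_0\|^r\le d$. On the ball of radius $1/d$ around $z_0$ the function $\|z\|^r$ is $Cd$-Lipschitz, so $|p|\ll|p(z_0)|$ there. The Schwarz lemma gives $|p(z)-p(z_0)|\ll d\|z-z_0\||p(z_0)|$ on this ball. Hence, for $0<\varepsilon<1$, there is a net of at most $(Cd^2/\varepsilon)^{2N}$ points, independent of $p$, on which $|p(z)|e^{-\|z\|^r/r}$ reaches $(1-\varepsilon)\fn p$.

Take such a net in block $j$ with $d=d_j$ and $\varepsilon=2^{-j-1}$, and let $Z$ be the product of the nets. Changing one block at a time, we see that $\fn F\le2\max_{z\in Z}|F(z)|e^{-\|z\|^r/r}$ for the polynomials under consideration. For random signs and fixed $z$, Hoeffding's inequality gives $\PP(|F(z)|e^{-\|z\|^r/r}>M)\le4e^{-M^2/4}$. A union bound over $Z$ finishes the proof.
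\end{proof}

\section{Unconditionality}\label{sec:unc}

The unconditional basis constant $\chi_{\mon}(\mathcal P(^m\ell_r^n))$ is the supremum of $\sum_\alpha|c_\alpha(P)u^\alpha|$ over $\|u\|\le1$ and over the $m$-homogeneous polynomials $P$ on $\ell_r^n$ with $\|P\|_\infty\le1$. Its order was determined up to a factor $C^m$ in \cite{DF,DFOOS}; see also \cite[Theorem~3.2]{BDS}. The Bohnenblust--Hille estimates of \cite{BPS} and \cite{PT} reduce the loss in the upper bound to a subexponential and a polynomial factor, respectively. For finite $r$ no such factor is needed.

\begin{theorem}\label{unc}
For $m\ge2$ and $n\ge m^2$,
\[
\frac1{\sqrt{n\log m}}\binom{n+m-1}{m}^{1/2}\ll\chi_{\mon}\big(\mathcal P(^m\ell_r^n)\big)\ll\frac1{\sqrt n}\binom{n+m-1}{m}^{1/2}.
\]
\end{theorem}

We deduce this from our main tool. Given $n$, a finite set $B\subset\N$ and a point $z$, write
\[
\lambda_i=|z_i|^r,\qquad w_i=\frac1{\max(1,n\lambda_i)},\qquad
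Y_k(\beta)=\sum_{\substack{\gamma\le\beta,\ |\gamma|=k\\ \operatorname{supp}\gamma\subset B}}w^\gamma .
\]

\begin{theorem}\label{parseval}
There is $\lambda_0=\lambda_0(r)\in(0,\frac12]$ with the following property. Let $B,T\subset\N$ be disjoint with $|B|\le4n$. Let $z$ be finitely supported, with $z_T=0$ and $0<\lambda_i\le\lambda_0$ on $B$. If $\fn F\le1$ and $1\le k\le q$, then
\[
\sum_{\beta,\eta}|c_{\beta+\eta}(F)|^2\,|z^\beta|^2\,Y_k(\beta)\ll n^{2(q-k)/r-1}\,e^{2\|z\|^r/r}.
\]
Here $\beta$ runs over the multi-indices vanishing on $T$, and $\eta$ over those supported in $T$ with $|\eta|=q-k$.
\end{theorem}

\subsection{Proof of Theorem~\ref{parseval}}

We translate $F$ to the point $z$ and divide out the linear part of the weight. For $r=2$ this is the Weyl translation of the Fock space. Put $\theta_i=w_i^{1/2-1/r}$ on $B$ and $\theta_i=1$ on $T$. For $\zeta$ supported in $B\cup T$ define
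\[
G(\zeta)=F(z+\theta\zeta)\exp\Big(-\frac{\|z\|^r}r-\sum_{i\in B}\lambda_i\frac{\theta_i\zeta_i}{z_i}\Big).
\]
For $a\neq0$ we have
\[
|a+h|^r\le|a|^r+r|a|^r\operatorname{Re}(h/a)+C\big(|a|^{r-2}|h|^2+|h|^r\big).
\]
Moreover $|z_i|^{r-2}\theta_i^2\le n^{2/r-1}$ on $B$, and $\sum_B|\zeta_i|^2\le(4n)^{1-2/r}\|\zeta\|^2$. Therefore $|G(\zeta)|\ll1$ for $\|\zeta\|\le1$.

By Cauchy's estimate and polarization, the symmetric $q$-linear form of the $q$-homogeneous part of $G$ has norm $\ll1$. Define $\rho$ by $\frac1\rho+\frac{q-1}r=\frac12$. The choice of $q$ gives $r\le\rho<\infty$. Restrict the first argument of the form to $\C^B$, equipped with the $\ell_\rho$-norm. The restricted form has norm $\ll n^{1/r-1/\rho}=n^{q/r-1/2}$. Since $k\ge1$, inequality \eqref{HL} yields
\begin{equation}\label{HLG}
\sum_{\gamma,\eta}|c_{\gamma+\eta}(G)|^2\ll n^{2q/r-1},
\end{equation}
where $\gamma$ is supported in $B$, $|\gamma|=k$, and $\eta$ is as in the statement.

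Define the Charlier-type polynomials $K_j$ by $(1+y)^be^{-\lambda y}=\sum_jK_j(b,\lambda)y^j$. Then
\[
c_{\gamma+\eta}(G)=e^{-\|z\|^r/r}\prod_{i\in B}\Big(\frac{\theta_i}{z_i}\Big)^{\gamma_i}
\sum_\beta c_{\beta+\eta}(F)\,z^\beta\prod_{i\in B}K_{\gamma_i}(\beta_i,\lambda_i).
\]
If $l\le j\le\min(b,q)$, then $\binom bl\le2^q\binom bj$. Thus, for such $j$ and for $\lambda\le\lambda_0$ small enough,
\[
K_j(b,\lambda)=\sum_{l\le j}\binom bl\frac{(-\lambda)^{j-l}}{(j-l)!}\ge\binom bj\big(1-2^q(e^\lambda-1)\big)\ge\frac12 .
\]
Also $K_0=1$, and $\theta_i^2/|z_i|^2=w_i(w_i\lambda_i)^{-2/r}\ge n^{2/r}w_i$. Now average \eqref{HLG} over the arguments of the coordinates of $z$. Apply Parseval's identity and keep only the terms with $\gamma\le\beta$. This gives the claim. \qed

\subsection{Proof of Theorem~\ref{unc}}

Let $N=\binom{n+m-1}m$. Then $N\asymp\binom nm$, because $n\ge m^2$.

For the lower bound, Maclaurin's inequality shows that the sum of $|z^\alpha|^2$ over the square-free monomials of degree $m$ is at most $\binom nm(\|z\|^r/n)^{2m/r}$. For $m$-homogeneous $P$ we have $\fn P=(m/e)^{m/r}\|P\|_\infty$. So Lemma~\ref{KSZ}, with one block, provides a signed sum $P$ of these monomials with $\|P\|_\infty\ll(Nn\log m)^{1/2}n^{-m/r}$. It remains to take $u=n^{-1/r}(1,\dots,1)$.

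For bounded $m$ the upper bound is contained in \cite[Theorem~3.2]{BDS}, so let $m$ be large in terms of $r$. Let $\|P\|_\infty\le1$ and $\|u\|\le1$. We may assume that $u$ is positive and nonincreasing, so that $u_i^r\le1/i$. Put $\delta_j=2^{-j-3}$, and let $J\ge0$ be maximal with $\delta_J\ge m/(\lambda_0n)$. Apply Lemma~\ref{transfer}(1) with $\tau=m$, and then Theorem~\ref{parseval} with $z=m^{1/r}u$, $B=(\delta_Jn,n]$, $T=\emptyset$ and $k=q$. We get
\[
\sum_\alpha|c_\alpha(P)|^2u^{2\alpha}Y_q(\alpha)\ll\frac1n .
\]

For $0\le j\le J$ let $\Lambda_j$ consist of the $\alpha$ of degree $m$ whose support contains at least $m/2$ indices $i>\delta_jn$. These indices have $w_i\ge\delta_j/m$. Hence $Y_q\gg2^{-jq}$ on $\Lambda_j$.

A uniformly distributed $\alpha$ of degree $m$ is generated by $m$ draws from a P\'olya urn that starts with one ball of each index. Given the past, the next draw is a repetition or is at most $\delta_jn$ with probability at most $\delta_j+2m/n\le2\delta_j$. So the proportion of $\alpha$ outside $\Lambda_j$ is at most $2^m(2\delta_j)^{m/2}=2^{-jm/2}$. For $j=J$ this is at most $(16/(\lambda_0\sqrt n))^{m/2}\le1/n$.

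Apply the Cauchy--Schwarz inequality on $\Lambda_0$, on each $\Lambda_j\setminus\Lambda_{j-1}$, and outside $\Lambda_J$. On the last set use $\sum|c_\alpha(P)|^2u^{2\alpha}\le1$. The result is
\[
\sum_\alpha|c_\alpha(P)|u^\alpha\ll\Big(\frac Nn\Big)^{1/2}\Big(1+\sum_{j\ge1}2^{jq/2-(j-1)m/4}\Big)\ll\Big(\frac Nn\Big)^{1/2}.
\]
This proves the theorem. \qed

\section{The product method}\label{sec:prod}

For $x\ge0$ define
\begin{equation}\label{defg}
g(x)=\max\Big\{\sum_{j\ge0}a_jx^j:\ a_j\ge0,\quad \sum_{j\ge0}a_j^2y^{2j}\le e^{2y^r/r}\ \text{ for all }y\ge0\Big\}.
\end{equation}
The constraint forces $a_0\le1$ and $a_j\le(e/j)^{j/r}$, so the maximum exists by compactness. We put $\psi=\log g$ and $P_n(x)=\prod_{k\le n}g(x_k)$.

For a multi-index $\alpha$ let $n(\alpha)$ be the least $n\in\D$ with $|\alpha|_{(2n,\infty)}<q$. Thus we sort the monomials by the position of their $q$-th largest index.

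\begin{proposition}\label{upper}
Let $x\in\ell_2$ be positive and nonincreasing, and let $\fn F\le1$. For $n\in\D$ put $\Sigma_n=\sum_{n(\alpha)=n}|c_\alpha(F)|x^\alpha$.
\begin{enumerate}
\item[(1)] For every $n\in\D$ we have $\Sigma_n\ll(1+\|x\|_2)^qP_{2n}(x)$.
\item[(2)] Call $n$ \emph{regular} if $x_{n/2}^s\le n^{-1/2}\le\lambda_0$. Then
\[
\sum_{n\text{ regular}}\Sigma_n\ll\sum_{n\in\D}n^{-1/2}P_n(x).
\]
\end{enumerate}
\end{proposition}

For the opposite estimate fix $n\in\D$ and $x\in[0,\infty)^n$. For each $k\le n$ choose a maximizer $(a_{k,j})_j$ for $g(x_k)$. Let $\alpha$ be a random multi-index with independent coordinates and $\PP(\alpha_k=j)=a_{k,j}x_k^j/g(x_k)$. Since $a_{k,0}\le1$,
\begin{equation}\label{occupied}
\PP(\alpha_k\ge1)\ge1-e^{-\psi(x_k)}\ge\tfrac12\min(1,\psi(x_k)).
\end{equation}
For $j\ge1$ put
\begin{equation}\label{omega}
B_j=(2^{-j}n,2^{1-j}n]\cap\N,\qquad S_j=\sum_{k\in B_j}\psi(x_k),\qquad \omega=\sum_{j\ge1}2^{-j}\log(2+S_j).
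\end{equation}

\begin{proposition}\label{lower}
If $\mathcal E\subset\N_0^n$ and $\PP(\alpha\in\mathcal E)\ge p>0$, then there is a polynomial $F$ with $\fn F\le1$, all of whose multi-indices lie in $\mathcal E$, such that
\[
\sum_\alpha|c_\alpha(F)|x^\alpha\ge c(p,r)\,\frac{P_n(x)}{\sqrt{n\omega}}.
\]
\end{proposition}

The proofs follow two lemmas on $g$.

\subsection{The function $g$}

\begin{lemma}\label{gfacts}
The function $\psi$ is nondecreasing and is a convex function of $\log x$. Moreover:
\begin{enumerate}
\item[(1)] $\psi(x)=x^s/s+O(x^{2s})$ as $x\to0$.
\item[(2)] $\psi(x)=x^r/r+\frac r4\log x+O(1)$ as $x\to\infty$.
\item[(3)] $\psi(x)\asymp x^s+x^r$ and $\psi(x)\le x^r/r+Cx^s$ for all $x\ge0$.
\item[(4)] If $r=2$, then $g(x)=\sum_jx^j/\sqrt{j!}$, and $\psi''(x)\to1$ as $x\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each function $\log\sum a_jx^j$ is nondecreasing and convex in $\log x$, and hence so is $\psi$.

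(1) Let $\lambda=x^s<1$ and $y=\lambda^{1/r}$, so that $x^2/y^2=\lambda$. The Cauchy--Schwarz inequality gives $g(x)\le e^{\lambda/r}(1-\lambda)^{-1/2}$. The convex function $v\mapsto\exp(2v^{r/2}/r)$ lies above its tangent at $v=y^2$. So the pair $a_0=e^{\lambda/r}\sqrt{1-\lambda}$, $a_1=e^{\lambda/r}\sqrt\lambda/y$ is admissible, and $g(x)\ge e^{\lambda/r}(\sqrt{1-\lambda}+\lambda)$. Both bounds equal $\exp(\lambda/s+O(\lambda^2))$.

(2) Write $a_j=b_j(e/j)^{j/r}$ and $p_j(\tau)=(e\tau/j)^je^{-\tau}$, with $a_0=b_0$ and $p_0(\tau)=e^{-\tau}$. Then
\[
e^{-(j-\tau)^2/\tau}\le p_j(\tau)\le e^{-(\sqrt j-\sqrt\tau)^2}.
\]
For $\tau=x^r$, the number $g(x)e^{-\tau/r}$ is the maximum of $\sum b_jp_j(\tau)^{1/r}$ subject to $\sum b_j^2p_j(\sigma)^{2/r}\le1$ for all $\sigma$. Taking $\sigma=l^2$ gives $\sum_{l^2\le j<(l+1)^2}b_j^2\ll1$. So the maximum is
\[
\ll\sum_{l\ge0}\sqrt{l+1}\,e^{-c(l-\sqrt\tau)^2}\ll\tau^{1/4}.
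\]
The choice $b_j=c\tau^{-1/4}$ for $\tau\le j\le\tau+\sqrt\tau$, and $b_j=0$ otherwise, gives the reverse inequality.

Statement (3) follows from (1), (2) and monotonicity.

(4) Let $E(x)=\sum x^j/\sqrt{j!}$. The coefficients of $E$ are admissible, so $g\ge E$. By a theorem of Berg \cite[Theorem~5.1]{Berg}, there is a positive measure $\mu$ on $[0,\infty)$ with $\int v^j\,d\mu(v)=\sqrt{j!}$ for all $j$. Put $y^2=xv$ in the constraint and integrate. This gives $\sum a_j^2x^j\sqrt{j!}\le E(x)$, and so $\sum a_jx^j\le E(x)$ by Cauchy--Schwarz.

Finally, $x^2\psi''(x)$ is the variance minus the mean of the distribution $x^j/(\sqrt{j!}E(x))$. These weights are proportional to the square roots of the Poisson weights with mean $x^2$. By Stirling's formula, the mean is asymptotic to $x^2$ and the variance to $2x^2$.
\end{proof}

\begin{lemma}\label{tensor}
If $a_\alpha\ge0$ and $\sum_{\alpha\in\N_0^n}a_\alpha^2y^{2\alpha}\le e^{2\|y\|^r/r}$ on $[0,\infty)^n$, then $\sum_\alpha a_\alpha x^\alpha\le P_n(x)$.
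\end{lemma}

\begin{proof}
Write $\alpha=(\beta,j)$ and $A_\beta=\sum_ja_{(\beta,j)}x_n^j$. For $y\in[0,\infty)^{n-1}$, Minkowski's inequality and \eqref{defg} give
\[
\Big(\sum_\beta A_\beta^2y^{2\beta}\Big)^{1/2}\le\sum_j\Big(\sum_\beta a_{(\beta,j)}^2y^{2\beta}\Big)^{1/2}x_n^j\le g(x_n)e^{\|y\|^r/r}.
\]
Now use induction on $n$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{upper}]
(1) Let $z$ be supported in $[1,2n]$ and $\zeta$ in $(2n,\infty)$. Then $|F(z+\zeta)|\ll e^{\|z\|^r/r}$ for $\|\zeta\|\le1$. Since $q-1<r/2$, we may apply \eqref{HL} to each part of degree less than $q$ in $\zeta$. Averaging over the arguments of $z$ gives
\[
\sum_\beta\sum_{|\eta|<q}|c_{\beta+\eta}|^2|z^\beta|^2\ll e^{2\|z\|^r/r},
\]
with $\beta$ supported in $[1,2n]$ and $\eta$ in $(2n,\infty)$. Use Cauchy--Schwarz in $\eta$, and then Lemma~\ref{tensor}.

(2) Fix a regular $n$. Put $B=(n/2,4n]$, $T=(4n,\infty)$, $\lambda_i=x_i^s$ and $I_m=\sum_{m<i\le2m}\lambda_i$. Split each $\alpha$ with $n(\alpha)=n$ as $\nu+\beta+\eta$, with supports in $[1,n/2]$, $B$ and $T$. Then $|\eta|=q-k$ for some $1\le k\le q$, and it suffices to treat each $k$ separately. The remaining condition on $\alpha$ is that $\beta$ belongs to
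\[
\mathcal A=\big\{\beta:\ |\beta|_{(n,4n]}\ge k>|\beta|_{(2n,4n]}\big\}.
\]

Apply Theorem~\ref{parseval} with $z_i=\lambda_i^{1/r}$ on $B$ and with $z=y$ arbitrary on $[1,n/2]$. Note that $x_i^2/z_i^2=\lambda_i$ on $B$. By Cauchy--Schwarz, the numbers $A_\nu=\sum_{\beta\in\mathcal A}\sum_\eta|c_{\nu+\beta+\eta}|x^{\beta+\eta}$ satisfy
\[
\sum_\nu A_\nu^2y^{2\nu}\ll\frac{(n^{1/r}\|x_T\|_2)^{2(q-k)}}n\;
\E\Big[\frac{\mathbf 1_{\mathcal A}(\beta)}{Y_k(\beta)}\Big]\,
\prod_{i\in B}\frac{e^{2\lambda_i/r}}{1-\lambda_i}\cdot e^{2\|y\|^r/r}.
\]
In the expectation the $\beta_i$ are independent, with $\PP(\beta_i=j)=(1-\lambda_i)\lambda_i^j$. Since $\sum_B\lambda_i^2\le4$, Lemma~\ref{gfacts}(1) bounds the product by $C\prod_Bg(x_i)^2$. We claim that
\begin{equation}\label{EY}
\E\big[\mathbf 1_{\mathcal A}/Y_k\big]\ll e^{-I_{2n}/2}.
\end{equation}

First,
\[
\PP\big(|\beta|_{(2n,4n]}<k\big)\le2^q\prod_{2n<i\le4n}(1-\lambda_i/2)\le2^qe^{-I_{2n}/2}.
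\]
Let $L=n\lambda_n$. On $\mathcal A$ we have $Y_k\ge\max(1,L)^{-q}$, which proves \eqref{EY} if $L\le8q$. Otherwise consider
\[
W=\sum_{n/2<i\le n}w_i\mathbf 1_{\beta_i\ge1},
\]
which is independent of $|\beta|_{(2n,4n]}$. Here $w_i=1/(n\lambda_i)\le1/L$, and $\E W=\frac12$. Chernoff's bound gives $\PP(W<\frac14)\le e^{-L/16}$. If $W\ge\frac14$, then $Y_k\ge(W-k/L)^k/k!\gg1$. As $L^qe^{-L/16}\ll1$, the claim follows.

Lemma~\ref{tensor} now shows that
\[
\Sigma_n\ll n^{-1/2}P_{4n}(x)\,e^{-I_{2n}/4}\big(1+n^{1/r}\|x_T\|_2\big)^q.
\]
For $j\ge1$ and $2^{j+1}n<i\le2^{j+2}n$ we have $\lambda_i\le I_{2^jn}/(2^jn)$. Hence $n^{1/r}\|x_T\|_2\ll\sum_{j\ge1}2^{-j/r}I_{2^jn}^{1/s}$, and by convexity
\[
\big(1+n^{1/r}\|x_T\|_2\big)^q\ll\sum_{j\ge1}2^{-j/r}(1+I_{2^jn})^q.
\]
The term $j=1$ is absorbed by $e^{-I_{2n}/4}$. For $j\ge2$, Lemma~\ref{gfacts}(3) gives $P_{4n}e^{cI_{2^jn}}\le P_{2^{j+1}n}$, and we have $(1+I)^q\ll j^q+2^{-j}e^{cI}$ for all $I\ge0$. Therefore
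\[
\Sigma_n\ll\sum_{j\ge1}2^{-j}n^{-1/2}P_{2^{j+1}n}(x).
\]
Summing over $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
We have $\E\alpha_k\le\log\E e^{\alpha_k}\le\psi(ex_k)\ll\psi(x_k)$. Put $d_j=C2^j(1+S_j)/p$ with $C$ large. By Markov's inequality, the set $\mathcal E'$ of all $\alpha\in\mathcal E$ with $|\alpha|_{B_j}\le d_j$ for every $j$ has probability at least $p/2$. Let $a_\alpha=\prod_ka_{k,\alpha_k}$ on $\mathcal E'$, and $a_\alpha=0$ elsewhere. Then $\sum a_\alpha x^\alpha\ge\frac p2P_n(x)$. Lemma~\ref{KSZ} applies to these coefficients, and $\sum_j|B_j|(j+\log d_j)\le C(p,r)\,n\omega$.
\end{proof}

\section{Monomial convergence}\label{sec:mon}

\subsection{The criterion}

\begin{theorem}\label{main}
Let $2\le r<\infty$ and $u\in B_{\ell_r}$, and let $\Gamma_n=\Gamma_n(u)$ be given by \eqref{defGamma}.
\begin{enumerate}
\item[(1)] If $\sum_nn^{-3/2}\Gamma_n<\infty$, then $u\in\mon\Hr$.
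\item[(2)] If $u\in\mon\Hr$, then $\sum_{n\ge3}n^{-3/2}(\log\log n)^{-1/2}\,\Gamma_n<\infty$.
\item[(3)] Suppose that $\Gamma_{2n}=O(\Gamma_n)$, which holds whenever $u$ satisfies \eqref{critical}. Then $u\in\mon\Hr$ if and only if $\sum_nn^{-3/2}\Gamma_n<\infty$.
\end{enumerate}
\end{theorem}

Membership in $\mon\Hr$ depends only on $u^*$ \cite[Section~3]{GMMS}, and the theorem is trivial for finitely supported $u$. So let $u$ be positive and nonincreasing. Since $\Gamma_n$ is nondecreasing, $\sum_nn^{-3/2}\Gamma_n$ converges if and only if $\sum_{n\in\D}n^{-1/2}\Gamma_n$ does, and likewise for the series in (2).

For $\tau\ge1$ put
\[
\Phi_n(\tau)=-\frac\tau r+\sum_{k\le n}\psi(\tau^{1/r}u_k).
\]
With $\delta=(1-\|u\|^r)/r>0$, Lemma~\ref{gfacts}(3) gives
\begin{equation}\label{crude}
\Phi_n(\tau)\le-\delta\tau+C\tau^\kappa\sum_{k\le n}u_k^s.
\end{equation}
Let $\tau_n$ be the largest maximizer of $\Phi_n$, so that $\log\Gamma_n=\Phi_n(\tau_n)\ge-1/r$. The sequence $(\tau_n)$ is nondecreasing, because $\Phi_{n+1}-\Phi_n$ is a nondecreasing function.

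\begin{lemma}\label{conc}
Suppose that $\Phi_n(\log n)\le C\log n$ for $n\ge3$. Then
\[
u_n\ll n^{-1/s}(\log2n)^{1/2},\qquad \tau_n\ll(\log2n)^C,
\]
and for all $n$ and all $\tau\ge1$
\begin{equation}\label{gauss}
\Phi_n(\tau)\le\Phi_n(\tau_n)+C-c\big(\sqrt\tau-\sqrt{\tau_n}\big)^2.
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis gives $n(\log n)^\kappa u_n^s\ll\log n$, which is the first estimate. The second follows from \eqref{crude}.

For \eqref{gauss} regard $\Phi_n$ as a function of $v=\sqrt\tau$. It suffices to write it as $-cv^2$ plus a concave function plus a $C$-Lipschitz function, with $c,C$ independent of $n$. Indeed, if $v_0$ maximizes the sum of the first two terms, then $\Phi_n(v^2)\le\Phi_n(v_0^2)-c(v-v_0)^2+C|v-v_0|$. This forces $|\sqrt{\tau_n}-v_0|\ll1$ and implies \eqref{gauss}. With $\chi(x)=\psi(x)-x^r/r$ we have
\[
\Phi_n(v^2)=-\delta_nv^2+\sum_{k\le n}\chi(v^{2/r}u_k),\qquad\delta_n\ge\delta.
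\]

Let $r=2$. By Lemma~\ref{gfacts}(4), $\chi''$ is bounded and tends to $0$ at infinity. So $\sum_ku_k^2|\chi''(vu_k)|$ is bounded, and it is at most $\delta$ for large $v$. This gives the required decomposition.

Let $r>2$. Put $\chi_0(x)=\frac r{4s}\log(1+4x^s/r)$ and $h=\chi-\chi_0$. Each $\chi_0(v^{2/r}u_k)$ is concave in $v$, since $2\kappa\le1$. By Lemma~\ref{gfacts}, $|h(x)|\ll\varepsilon:=\min(1,x^{2s})$. In the variable $\log x$, the function $\psi$ is convex and $\psi-h$ has second derivative $\ll M:=x^s+x^r$. Comparing difference quotients with step $\sqrt{\varepsilon/M}$, we find that almost everywhere
\[
|xh'(x)|\ll\sqrt{\varepsilon M}\ll x^p+x^{r/2},\qquad p=\min(3s/2,r/2)>s.
\]
The first estimate of the lemma shows that $u\in\ell_p$. Hence $\sum_{k\le n}h(v^{2/r}u_k)$ has derivative $O(1)$ for $v\ge1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
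The hypothesis gives $\Gamma_n\ll\sqrt n$, so Lemma~\ref{conc} applies. It suffices to bound $\sum_{\alpha\ne0}|c_\alpha(f)|u^\alpha$ uniformly over the functions $f$ of finitely many variables with $\|f\|_\infty\le1$.

We cut the degrees at consecutive squares, as in the one-variable theory of weighted spaces \cite{BT}. For $l\in\N$ let $W_l$ be the piecewise linear function that equals $1$ at $l^2$ and $0$ at all other squares. Then $\sum_lW_l(m)=1$ for $m\ge1$. The kernel $\sum_mW_l(m)e^{im\vartheta}$ is $O(\min(l,l^{-1}\vartheta^{-2}))$ on $[-\pi,\pi]$, so it is bounded in $L^1$. Thus the polynomials
\[
f_l=\sum_\alpha W_l(|\alpha|)c_\alpha(f)z^\alpha
\]
satisfy $\|f_l\|_\infty\ll1$.

Apply Lemma~\ref{transfer}(1) to $f_l$, and then Proposition~\ref{upper} with $x=l^{2/r}u$. By \eqref{gauss}, the regular values of $n$ contribute in total
\[
\ll\sum_{n\in\D}n^{-1/2}\sum_{l\ge1}e^{\Phi_n(l^2)}\ll\sum_{n\in\D}n^{-1/2}\Gamma_n<\infty.
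\]
If $n$ is not regular, then the decay of $u$ forces $n\ll l^3$. By Proposition~\ref{upper}(1) and \eqref{crude}, these values contribute
\[
\ll\sum_{l\ge1}l^C\exp\big(-\delta l^2+Cl(\log2l)^2\big)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
Let $u\in\mon\Hr$. By the closed graph theorem,
\begin{equation}\label{cg}
\sum_\alpha|c_\alpha(f)|u^\alpha\ll\|f\|_\infty,\qquad f\in\Hr.
\end{equation}
If $F$ is a polynomial in $n$ variables with $\fn F\le1$, then $f(z)=e^{-\tau/r}F(\tau^{1/r}z)$ satisfies
\[
|f(z)|\le e^{-\tau R_n/r},\qquad\text{where } R_n=R_n(z)=1-\sum_{k\le n}|z_k|^r.
\]
Take $\tau=\log n$. Apply Proposition~\ref{lower} to $\tau^{1/r}(u_1,\dots,u_n)$, padded with zeros to dyadic length, with $\mathcal E$ the set of all multi-indices. Here $\omega\ll\log n$, so \eqref{cg} gives $e^{\Phi_n(\log n)}\ll\sqrt{n\log n}$. Thus Lemma~\ref{conc} applies.

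From now on $n\in\D$ is large, $x=\tau_n^{1/r}(u_1,\dots,u_n)$, and $\omega_n$ is the number $\omega$ of \eqref{omega}. Call $n$ \emph{good} if $\Gamma_n\ge2^{1/4}\Gamma_{n/2}$. We first prove that
\begin{equation}\label{goal}
\sum_{n\text{ good}}\frac{\Gamma_n}{\sqrt{n\omega_n}}<\infty.
\end{equation}

\emph{Step 1: one polynomial for each good $n$.}
For good $n$ we have $S_1\ge\log(\Gamma_n/\Gamma_{n/2})\ge\frac14\log2$, whereas $\max_{k\in B_1}\psi(x_k)\to0$. Split $B_1$ into $\lceil2r\rceil$ parts, on each of which the sum of the $\psi(x_k)$ is $\gg1$. By \eqref{occupied}, the event
\begin{equation}\label{eva}
|\alpha|_{(n/2,n]}\ge2r
\end{equation}
has probability at least $2p$, for some $p>0$ independent of $n$.

Say that $n$ has level $l$ if $4^l\le\tau_n<4^{l+1}$. If $(\tau_n)$ is bounded, there are only finitely many levels, and we impose no further condition. Otherwise, for large $l$, let $N_l$ be the largest $m\in\D$ with $\tau_m<4^l$. Then $N_l\to\infty$. Let $n$ have a large level $l$, and put $m=N_{l-1}$. Since $\Phi_n(\tau_n)\ge\Phi_m(\tau_m)$ and $\tau_m\le\tau_n/4$, estimate \eqref{gauss} gives
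\[
\sum_{m<k\le n}\psi(x_k)\ge\Phi_m(\tau_m)-\Phi_m(\tau_n)\gg\tau_n.
\]
Now $\psi(x_k)\ll x_k^r+\min(1,\psi(x_k))$, and $\sum_{k>m}x_k^r=o(\tau_n)$ as $l\to\infty$. By \eqref{occupied} and Chebyshev's inequality, there are $c_1>0$ and $l_0$ such that for $l\ge l_0$ the event
\begin{equation}\label{evb}
|\alpha|_{(N_{l-1},n]}\ge c_1\tau_n
\end{equation}
has probability at least $1-p$.

Let $\mathcal E$ be defined by \eqref{eva} and, for levels $l\ge l_0$, by \eqref{evb} as well. Take $F_n$ from Proposition~\ref{lower} and put $f_n(z)=e^{-\tau_n/r}F_n(\tau_n^{1/r}z)$. Then
\[
\sum_\alpha|c_\alpha(f_n)|u^\alpha\gg\frac{\Gamma_n}{\sqrt{n\omega_n}}.
\]
By \eqref{eva}, different $f_n$ have no monomial in common. So \eqref{goal} follows from \eqref{cg} once we know that $\sum_n|f_n|$ is bounded on $B_{\ell_r}$.

\emph{Step 2: boundedness of the sum.}
Fix $z\in B_{\ell_r}$, and let $\sigma_l$ be the sum of $|f_n(z)|$ over the good $n$ of level $l$. Put $b_n=R_{n/2}-R_n$. By \eqref{eva} and Lemma~\ref{transfer}(2),
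\begin{equation}\label{first}
|f_n(z)|\le\min(1,\tau_nb_n)^2e^{-\tau_nR_n/r}.
\end{equation}
Moreover
\[
\min(1,\tau_nb_n)\,e^{-\tau_nR_n/r}\ll e^{-4^lR_n/r}-e^{-4^lR_{n/2}/r},
\]
and the right side telescopes. Hence $\sigma_l\ll1$, which suffices if $(\tau_n)$ is bounded.

Otherwise let $l\ge l_0$ and $c_2=c_1e^{-2}$. If $R_{N_{l+1}}>c_2$, the same telescoping sum gives $\sigma_l\ll e^{-c_24^l/r}$. If $R_{N_{l-1}}\le c_2$, then \eqref{evb} and Lemma~\ref{transfer}(2) give
\[
|f_n(z)|\le e^{-c_1\tau_n/r}e^{-\tau_nR_n/r}.
\]
Taking the geometric mean with \eqref{first}, we get $\sigma_l\ll e^{-c_14^l/(2r)}$. Since $R_n$ is nonincreasing, all but at most two levels $l\ge l_0$ fall under one of these cases. So $\sum_l\sigma_l\ll1$, and \eqref{goal} is proved.

\emph{Step 3: the size of $\omega_n$.}
By Lemma~\ref{conc}, $S_j\ll(\log n)^C$ for all $j$. Hence $\omega_n\ll\log\log n$. If $n$ is not good, then $n^{-1/2}\Gamma_n$ is less than $2^{-1/4}$ times the preceding dyadic term. So \eqref{goal} implies (2).

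Now suppose that $\Gamma_{2n}\ll\Gamma_n$. We show that $S_j\ll j^C$. Then $\omega_n\ll1$, and \eqref{goal} together with (1) gives the equivalence in (3). Put $m=2^{-j}n$. If $m<\sqrt n$, then $j\gg\log n$ and there is nothing to prove. Otherwise $x_k\le1$ for $k>m$. Let $S=\Phi_n-\Phi_m$ and $\rho=\sqrt{\tau_n/\tau_m}\ge1$. We have
\[
S(\tau_m)\le\log(\Gamma_n/\Gamma_m)\ll j,
\]
and therefore $S(\tau_n)\ll\rho^{2\kappa}j\le\rho j$ by Lemma~\ref{gfacts}(3). On the other hand, \eqref{gauss} gives
\[
S(\tau_n)\ge\Phi_m(\tau_m)-\Phi_m(\tau_n)\ge c(\rho-1)^2-C.
\]
Hence $\rho\ll j$ and $S_j\le S(\tau_n)\ll j^2$.

It remains to check that \eqref{critical} implies the doubling condition, for any $u\in B_{\ell_r}$. In that case $u_k^s\ll k^{-1}(\log2k)^{-\kappa}$, and \eqref{crude} gives $\tau_n\ll\log2n$. So
\[
\log(\Gamma_{2n}/\Gamma_n)\le\sum_{n<k\le2n}\psi(\tau_{2n}^{1/r}u_k)\ll1.\qedhere
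\]
\end{proof}

\subsection{The critical rate}

Under \eqref{critical} the function $g$ can be eliminated, except in one borderline case. What remains is a condition on the partial sums of $(u^*)^s$ that is sharp up to an additive $o(1)$.

\begin{corollary}\label{second}
Let $u\in B_{\ell_r}$ satisfy \eqref{critical}, and put
\[
\Delta(u)=\limsup_{n\to\infty}\Big(\sum_{(\log n)^\kappa<k\le n}(u_k^*)^s-\big(1-\|u\|^r\big)^\kappa(\log n)^{s/2}\Big).
\]
If $\Delta(u)<0$, then $u\in\mon\Hr$. If $\Delta(u)>0$, then $u\notin\mon\Hr$.
\end{corollary}

\begin{proof}
Let $u=u^*$, $b=1-\|u\|^r$, $K=(\log n)^\kappa$ and $E_n=\sum_{K<k\le n}u_k^s$. Only $\tau\ll\log n$ matters, and for such $\tau$ the numbers $x_k=\tau^{1/r}u_k$ satisfy $x_k^s\ll Kk^{-1}(\log2k)^{-\kappa}$. By Lemma~\ref{gfacts},
\[
\sum_{k\le K}\Big|\psi(x_k)-\frac{x_k^r}r\Big|\ll\sum_{k\le K}x_k^{s/2}=o(K),\qquad
\sum_{k>K}x_k^r\ll\sum_{k>K}x_k^{2s}=o(K).
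\]
Consequently
\[
\Phi_n(\tau)=-\frac{b\tau}r+\frac{\tau^\kappa E_n}s+o(K).
\]
The maximum of the first two terms over $\tau>0$ is $\frac12b^{-2/r}E_n^{2/s}$. If $\Delta(u)<0$, it follows that $\log\Gamma_n\le\frac12\log n-cK$ for large $n$, so the series converges. If $\Delta(u)>0$, the choice $\tau=(\log n)/b$ gives $\log\Gamma_n\ge\frac12\log n+cK$ for infinitely many $n$, so the series diverges. Theorem~\ref{main}(3) concludes the proof.
\end{proof}

In particular we can decide the endpoint exponent of \cite[Theorem~5.5]{BDS}, including the case of the critical constant.

\begin{corollary}\label{example}
Let $v_n=n^{-1/s}(\log(n+2))^{-1/r}$ and $A>0$. Then $Av\in\mon\Hr$ if and only if
\[
A^r\Big(\|v\|^r+\big(1+\tfrac2r\big)^{1+r/2}\Big)\le1.
\]
\end{corollary}

\begin{proof}
We may assume that $A\|v\|<1$. For $u=Av$ we have
\[
E_n=A^s\big(1+\tfrac2r\big)\big((\log n)^{s/2}-(\log K)^{s/2}\big)+o(1).
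\]
Since $1/\kappa=1+r/2$, it follows that $\Delta(u)=-\infty$ if the stated inequality holds, and $\Delta(u)=+\infty$ otherwise.
\end{proof}

\begin{remark}
Taking $A$ slightly above the critical value gives a point of $B_{\ell_r}$ with $\limsup_n(\log n)^{-s/2}\sum_{k\le n}u_k^s<1$ that lies outside $\mon\Hr$. So the lower inclusion conjectured in \cite[Remark~5.8]{BDS} fails.
\end{remark}

\begin{remark}
The factor $\sqrt{\log\log n}$ in Theorem~\ref{main}(2) and the factor $\sqrt{\log m}$ in Theorem~\ref{unc} have the same origin, namely the term $\log d_j$ in Lemma~\ref{KSZ}. We do not know whether some choice of coefficients avoids it. This is the only obstacle to dropping the doubling condition from Theorem~\ref{main}(3). Our constants depend on $r$ through $q$, so the method gives nothing for the polydisc.
\end{remark}

\end{document}
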